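# Ellipses are determined by their chord length distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every ellipse is determined up to congruence, among all planar convex bodies, by its chord length distribution. More precisely, the distribution of distances between pairs of points, known only to infinite order at zero, distinguishes an ellipse from every other convex or $C^{1,\alpha}$ body. The proof identifies a transform of this distribution, at imaginary distances, with the area of sublevel sets on the complexified boundary. We also show that a smooth boundary is real analytic exactly when the expansion at zero converges.

## 1. Introduction

Blaschke asked whether a planar convex body can be recovered from the distribution of the lengths of its chords (see [San, §4.2]). The same information is carried by the distribution of the distance between two points of the body. This in turn is equivalent to its heat content in the whole plane, and to its rotationally averaged scattering intensity.

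Mallows and Clark [MC] found two non-congruent convex polygons with the same distribution, which leaves the question of which bodies are determined. Waksman [Wak] proved a uniqueness theorem for generic convex polygons, and O'Hara [OH2] has recently treated generic polygonal domains. Discs are determined, by the isoperimetric inequality, also among non-convex bodies [OH1]. If the chords are recorded separately for each direction, every planar convex body is determined, by a theorem of Averkov and Bianchi [AB]. For distances between boundary points, Mémoli and Needham [MN] observed that ellipses can be told apart from one another. For the Laplace spectrum, which is a different invariant, Hezari and Zelditch [HZ] proved uniqueness for ellipses of small eccentricity.

This article settles Blaschke's problem for all ellipses. We know of no earlier uniqueness result among convex bodies for any non-circular ellipse.

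The argument is organized as follows.

In Section 2, we continue the distance distribution of an analytic body to imaginary distances. The result is the area $V(t)$ of one half of the complexified boundary inside the tube $|\operatorname{Im}z|\le t$.

Sections 3 and 4 prove an extension theorem. If the complex curve is smooth up to some level and $V$ is analytic there, then the curve continues beyond that level. The reason is that the Taylor coefficients of $V$ control an almost positive Hermitian form in the $\bar\partial$-error of any approximate continuation.

Section 5 shows that the curve cannot degenerate while $V$ remains smooth. In Section 6, we conclude from the growth of $V$ that it is a conic. Section 7 removes the assumption that the competing body is smooth.

The disc is recognized by an extremal property of two coefficients, whereas we use all coefficients at once. Several of our tools are borrowed: the boundary integral of [OS], almost analytic extensions (see [Dyn]), and the approximation of weighted Bergman kernels by the Fock kernel (see [BBS]).

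The main result is Theorem 7.1. It says that a convex or $C^{1,\alpha}$ body whose distance distribution agrees with that of an ellipse to infinite order at zero is congruent to that ellipse. The statement in the title is Corollary 7.2. The criterion for analyticity of a smooth boundary is Corollary 4.2.

## 2. Distance distributions and complex collars

A *body* is a compact set $K\subset\mathbb R^2$ that is the closure of its non-empty interior and is either convex or bounded by finitely many disjoint $C^1$ Jordan curves. Ellipses are solid and include discs. *Smooth* means $C^\infty$, and *flat* means vanishing to infinite order. The dot product on $\mathbb C^2$ is bilinear. The letters $c,C$ denote positive constants that may change from line to line.

### 2.1. Real distances

Let $\tau$ be the oriented unit tangent of $\partial K$. Put
$$D_K(r)=\big|\{(x,y)\in K^2:|x-y|\le r\}\big|,\qquad
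\Phi_K(r)=\iint_{x,y\in\partial K,\ |x-y|\le r}\tau(x)\cdot\tau(y)\,ds\,ds'.$$
With $g_K(x)=|K\cap(K+x)|$, the divergence theorem and Fubini's theorem give (cf. [OS])
$$\int_0^\infty\psi\,d\Phi_K=\langle-\Delta\psi(|\cdot|),g_K\rangle,\qquad
\int h(|x|)g_K(x)\,dx=\int_0^\infty h\,dD_K.\tag{2.1}$$
In particular, $\Phi_K=-r(D_K'/r)'$.

For convex $K$, let $F_K(r)$ be the measure of the lines that meet $K$ in a chord of length at most $r$. We use the line measure $dp\,d\theta$ with $\theta\in[0,\pi)$. Slicing $K$ by parallel lines gives
$$\begin{aligned}
D_K(r)&=\pi|K|r^2-\tfrac23|\partial K|r^3+2\int_0^r u\int_0^uF_K(v)\,dv\,du,\\
\Phi_K(r)&=2r\big(|\partial K|-F_K(r)\big).
\end{aligned}\tag{2.2}$$

Let $E$ be an ellipse with semi-axes $a\ge b$, and set $\beta(\theta)=a^{-2}\cos^2\theta+b^{-2}\sin^2\theta$. Its longest chord in direction $\theta$ has length $2/\sqrt\beta$, and its width in the perpendicular direction is $2ab\sqrt\beta$. Hence
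$$\Phi_E(r)=2abr\int_0^{2\pi}\sqrt{\beta}\,\sqrt{1-r^2\beta/4}\;d\theta\qquad(0\le r<2b).\tag{2.3}$$

Now let $K$ be smooth, and let $\gamma$ parametrize $\partial K$. Near the diagonal, the signed chord length
$$\ell=(s-s')\sqrt{m\cdot m},\qquad m=\frac{\gamma(s)-\gamma(s')}{s-s'},$$
is smooth. With $x=(s+s')/2$, write $\gamma'(s)\cdot\gamma'(s')\,ds\,ds'=b(x,\ell)\,dx\,d\ell$. Then $b$ is even in $\ell$, and for small $r$
$$\Phi_K(r)=\int_{-r}^r\oint b(x,\ell)\,dx\,d\ell,\tag{2.4}$$
summed over the boundary curves. Thus $\Phi_K$ extends to a smooth odd function near zero.

### 2.2. Imaginary distances

**Definition 2.1.** Let $\partial K$ be real analytic. A *collar of height* $t_0\in(0,\infty]$ consists of a finite disjoint union $X$ of half-open annuli and a holomorphic immersion $z\colon X\to\mathbb C^2$ such that:

- $z$ maps $\partial X$ bijectively onto $\partial K$;
- $\rho=|\operatorname{Im}z|\colon X\to[0,t_0)$ is a proper submersion.

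We write $V(t)$ for the induced area of $\{\rho\le t\}$.

Continuing $\gamma$ to the upper half-plane gives collars of small height. The flow of $\nabla\rho/|\nabla\rho|^2$ parametrizes any collar real analytically by $\partial K\times[0,t_0)$. Therefore $V$ is real analytic on $(0,t_0)$, and any two collars continuing this small one agree up to the smaller height.

**Lemma 2.2.** *For small $t\ge0$, one has $V(t)=\Phi_K(2it)/4i$.*

*Proof.* The functions $\ell$ and $b$ are now holomorphic. For $s=x+iy$ and $s'=x-iy$ with $y\ge 0$, we have $\ell=2i\rho$ and $\gamma'(s)\cdot\gamma'(s')=|\gamma'(s)|^2$. Hence $b\,dx\,d\ell=2i|\gamma'|^2dx\,dy$. Integrate and use (2.4). ∎

## 3. A Hermitian form attached to a level curve

Let $Y$ be a Riemann surface with a holomorphic immersion $w\colon Y\to\mathbb C$, which we use as local coordinate. Let $\Gamma\subset Y$ be a finite union of disjoint smooth closed curves, and let $U$ be a compact one-sided neighbourhood of $\Gamma$ with smooth boundary.

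Fix $A\in GL_2(\mathbb C)$, and write $z_f=A(w,f)$ and $\mu_f=\partial f/\partial\bar w$. We are given a smooth function $f_0$ with $\mu_{f_0}$ flat on $\Gamma$, and a number $t_0\ge0$.

**Condition 3.1.** Throughout Sections 3 and 4, one of the following holds.

**(a)** We have $t_0=0$, $Y=\mathbb C$ and $\Gamma=\partial K$ for a smooth body $K$. The coordinates are $(w,f)=(z_1+iz_2,z_1-iz_2)$, and $f_0=\bar w$ on $\Gamma$. The Taylor series of $\Phi_K$ at zero converges.

**(b)** We have $t_0>0$. The function $\rho=|\operatorname{Im}z_{f_0}|$ satisfies $\rho=t_0$ and $d\rho\ne0$ on $\Gamma$, and $U$ lies on the side $\rho\ge t_0$. On the other side, $f_0$ is holomorphic. The area $V(t)$ of $\{\rho\le t\}$, defined up to a constant for $t<t_0$, extends analytically across $t_0$.

Put $H=\|f_0\|_{C^4(U)}+2$. Let $\mathcal F$ be the set of smooth $f$ on $U$ such that $f-f_0$ is flat on $\Gamma$ and $\|f\|_{C^4}\le H$. **All constants below are uniform for $f\in\mathcal F$.** Fix a smooth function $d$ on $U$ comparable to the distance to $\partial U$.

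For $z=z_f(w)$ and $z'=z_f(w')$, define
$$\sigma=|\operatorname{Im}z|-t_0,\qquad R=\sqrt{-\tfrac14(z-\bar z')\cdot(z-\bar z')}-t_0,$$
and let $\sigma'=\sigma(w')$. The root is chosen so that $R=\sigma$ on the diagonal.

**Lemma 3.2.** *There is $\delta>0$ such that the following hold for points $w,w'\in U$ within $\delta$ of $\Gamma$ and of each other.*

1. *$\sigma\asymp d$, $|\nabla\sigma|\ge c$, and $\sigma$ is bounded in $C^3$.*
2. *$|R|^2\ge\sigma\sigma'+c|w-w'|^2$ and $\operatorname{Re}R\ge-|R|/2$.*
3. *As a function of $(z,\bar z')$, $R$ is holomorphic with bounded gradient on the ball of radius $c|R|$ about the given point.*

*Proof.* On $\Gamma$, the differential of $z_f$ is complex linear and independent of $f$.

In case (b), assertions 1 and 3 are clear. With $h=z-z'$, Taylor's formula in $\mathbb C^2$ gives
$$|R|^2-\sigma\sigma'=|\partial\sigma(h)|^2+O(|\sigma||h|^2+|h|^3),\qquad
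\operatorname{Re}R=\tfrac12(\sigma+\sigma')+O(|h|^2).$$
Since $d\rho\neq0$ on $\Gamma$, we have $|\partial\sigma(h)|\ge c|w-w'|$. This proves 2.

In case (a), write $y=\operatorname{Im}z=d\,v$. The vector $v$ is bounded in $C^3$, and on $\Gamma$ it is a non-zero tangent vector of $\partial K$. This gives 1. Write $z-\bar z'=a+ib$, so that $b=y+y'$. Then
$$|a\wedge b|\le C\delta|w-w'||b|,\qquad \sigma\sigma'-y\cdot y'\le C\delta^2|w-w'|^2.$$
From $16|R|^4=(|a|^2+|b|^2)^2-4|a\wedge b|^2$ we obtain
$$4|R|^2\ge|z-z'|^2+4\sigma\sigma'-C\delta^2|w-w'|^2.$$
Moreover, $z-\bar z'=\zeta\,v/|v|+O(\delta|\zeta|)$ for some $\zeta$ with $\operatorname{Im}\zeta\ge0$. Hence $R=\zeta(1+O(\delta))/2i$. This gives the rest of 2, and also 3. ∎

In particular, $|R|\ge c(\sigma+\sigma'+|w-w'|)$.

We replace $\sigma$ by $\min(\sigma,\delta_1)$ for a small fixed $\delta_1$, and extend it by $\delta_1$ to the rest of $U$. Fix a symmetric smooth cutoff $\vartheta$ on $Y\times Y$ that equals $1$ near the diagonal of $\Gamma\times\Gamma$. Take its support so small that Lemma 3.2 applies there and $\sigma,\sigma'<\delta_1/2$. Put
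$$\Omega=dz_1\wedge d\bar z_1'+dz_2\wedge d\bar z_2',\qquad
G(\kappa)=\int_{\Gamma\times\Gamma}\frac{\vartheta\,\Omega}{R+\kappa}\quad(\kappa>0).$$
The function $G$ does not depend on $f\in\mathcal F$.

**Lemma 3.3.** *For odd $j$, one has $|G^{(j-1)}(0+)|\le C^j(j-1)!$.*

*Proof.* In case (a), $R=\pm i\ell/2$ on $\Gamma\times\Gamma$. By (2.4), $G(\kappa)=\int m(\ell)(\kappa+i\ell/2)^{-1}d\ell$, where $m$ is smooth, even, compactly supported, and equal to $\Phi_K'/2$ near zero. Integration by parts gives
$$G^{(2k)}(\kappa)=(-4)^k\int\frac{\kappa\,m^{(2k)}(\ell)}{\kappa^2+\ell^2/4}\,d\ell\ \longrightarrow\ 2\pi(-4)^km^{(2k)}(0)\qquad(\kappa\to0).$$
The claim follows from the convergence of the Taylor series.

In case (b), take $f=f_0$ and consider, near the support of $\vartheta$, the three-manifold $W=\{\sigma=\sigma'\le0\}$. Its boundary lies in $\Gamma\times\Gamma$. On $W$ we have $|\operatorname{Im}R|\ge c|w-w'|$. So $R+\kappa$ vanishes there only on the curves $w=w'$, $\sigma=-\kappa$, and it does so transversally.

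Elsewhere, $\Omega/(R+\kappa)$ is a holomorphic two-form in $(w,\bar w')$, hence closed. On the diagonal, $R=\sigma$ and $\Omega$ is $-2i$ times the area form. Stokes' theorem and the residue formula therefore give, for small $\kappa>0$,
$$G(\kappa)=\pm4\pi V'(t_0-\kappa)\pm\int_W\frac{d\vartheta\wedge\Omega}{R+\kappa}.$$
All components of $\Gamma$ contribute with the same signs, because the orientations are determined by $\sigma$ and the complex structure. Both terms are holomorphic near $\kappa=0$. ∎

For $f\in\mathcal F$ and a function $\mu$ on $U$, define
$$\|\mu\|_j^2=\int_U|\mu|^2\sigma^{-j}dA,\qquad
B_j(\mu)=j\iint_{U\times U}\vartheta\,R^{-j-2}\mu(w)\overline{\mu(w')}\,dA\,dA'.$$
In terms of $\sigma^{-j/2}\mu$, the kernel of $B_j$ is $j\vartheta k/(\sigma\sigma')$, where $k=(\sqrt{\sigma\sigma'}/R)^{j+2}$.

Put $q=|w-w'|^2/(\sigma\sigma')$. Then $|k|\le(1+cq)^{-j/2}$. For fixed $w$, the set $\{q\le Q\}$ has measure at most $C(Q+Q^3)$ with respect to $dA'/(\sigma\sigma')$. Thus, for large $j$,
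$$j\int\vartheta|k|\,q^m\frac{dA'}{\sigma\sigma'}\le Cj^{-m}\qquad(m=0,1).\tag{3.1}$$
By Schur's test, $|B_j(\mu)|\le C\|\mu\|_j^2$, even with the kernel replaced by its absolute value.

**Proposition 3.4.** *For large odd $j$ and all $f\in\mathcal F$,*
$$|B_j(\mu_f)|\le C^j+Cj^{-1}\|\mu_f\|_j^2.$$

*Proof.* Apply Stokes' theorem in each variable to $\vartheta\psi(R)\Omega$ on $U\times U$, with $\psi(R)=(R+\kappa)^{-j}$. In case (a), do this on $\{\sigma,\sigma'\ge\eta\}$ and let $\eta\to0$. The boundary integral is $\pm G^{(j-1)}(\kappa)/(j-1)!$. The terms in which $\vartheta$ is differentiated are $O(C^j)$, since $|R+\kappa|\ge c$ on their support.

The remaining term is, up to sign, the integral of
$$\vartheta\,(\partial_{z_1}^2+\partial_{z_2}^2)\psi(R)\;dz_1\wedge dz_2\wedge d\bar z_1'\wedge d\bar z_2'.$$
Here $dz_1\wedge dz_2=(\det A)\mu_f\,dw\wedge d\bar w$, and
$$(\partial_{z_1}^2+\partial_{z_2}^2)\psi(R)=-\frac14\Big(\psi''(R)+\frac{\psi'(R)}{R+t_0}\Big).$$
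Since $\mu_f$ is flat and $|R+\kappa|\ge c|R|$, we may let $\kappa\to0$. The expression in parentheses tends to $j(j+1)R^{-j-2}(1+O(1/j))$. Now use Lemma 3.3 and (3.1). ∎

## 4. Extension across a level curve

**Theorem 4.1.** *Under Condition 3.1, there is $f\in C^3(U)$ that equals $f_0$ on $\Gamma$ and is holomorphic in the interior of $U$ near $\Gamma$.*

**Corollary 4.2.** *The boundary of a smooth body $K$ is real analytic if and only if the Taylor series of $\Phi_K$, or equivalently of $D_K$, converges near zero.*

*Proof.* Necessity follows from (2.4). For sufficiency, Borel's lemma provides $f_0$ as in case (a). Let $f$ be given by Theorem 4.1. Let $\omega$ map an upper half-disc conformally onto a one-sided neighbourhood in $U$ of a point of $\Gamma$, with the diameter going into $\Gamma$. By the Kellogg–Warschawski theorem, $\omega$ is smooth up to the open diameter, with $\omega'\neq0$. The function $\overline{f(\omega(\bar\zeta))}$ continues $\omega$ holomorphically across the diameter. ∎

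To prove the theorem, we improve $f_0$ repeatedly. This needs a smoothing operator and a lower bound for $B_j$.

### 4.1. Smoothing and positivity

Let $N$ be large, and put $r=N^{-2}d$. Let $\eta\ge0$ be a smooth radial function of integral one, supported in the unit disc. Define
$$Sg(w)=\int g(w+r\zeta)\eta(\zeta)\,dA(\zeta),\qquad
T\mu(w)=\int\mu(w+r\zeta)(1+2r_{\bar w}\bar\zeta)\eta(\zeta)\,dA(\zeta).$$
The angular derivative of $\zeta\mapsto g(w+r\zeta)$ integrates to zero against $\eta$. By the chain rule, this gives $\mu_{Sg}=T\mu_g$.

The maps $w\mapsto w+r\zeta$ are $O(N^{-2})$-close to the identity in $C^4$, and they change $\sigma$ by a factor $1+O(N^{-2})$. Hence, for $f\in\mathcal F$ and $0\le j\le2N+1$,
$$\|T\mu\|_j\le C\|\mu\|_j,\qquad \|Sf\|_{C^4}\le\|f\|_{C^4}+CN^{-2},\qquad|Sf-f|\le CN^{-4}\sigma.\tag{4.1}$$
Also, $|Sf-f|\le Cr^2\sup|\Delta f|$, with the supremum taken over the disc of radius $r$. So $Sf-f$ is flat on $\Gamma$.

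In the next two lemmas, the thresholds for "large" and "small" are independent of each other.

**Lemma 4.3.** *Let $N$ be large, $N\le j\le2N+1$, $\varepsilon$ small and $f\in\mathcal F$. Assume*
$$|\mu_f|+\sigma|\nabla\mu_f|\le1/j\quad\text{on }\{\sigma\le(1+j^{-2/5})\varepsilon\}.\tag{4.2}$$
*Let $\|\mu\|_j<\infty$. Suppose that $\mu=\sigma^ja(\sigma)\bar\Psi$ on $\{0<\sigma<\varepsilon\}$, where $\Psi$ is holomorphic, $a>0$ and $|\sigma a'/a|\le2$. Then*
$$\int_{\sigma<(1-j^{-2/5})\varepsilon}|\mu|^2\sigma^{-j}\le C|B_j(T\mu)|+Cj^{-1/10}\|\mu\|_j^2+C\int_{\sigma>\varepsilon}|\mu|^2\sigma^{-j}.$$

*Proof.* Cover $\{0<\sigma<\delta_1/2\}$ by discs $\Delta_\alpha$ with centres $w_\alpha$ and radii $j^{-9/20}\sigma(w_\alpha)$, whose doubles have bounded overlap. Choose real functions $\chi_\alpha$ supported in them, with $\sum\chi_\alpha^2=1$ on this set and $|\nabla\chi_\alpha|\le Cj^{9/20}/\sigma$. Then $\sum_\alpha(\chi_\alpha(w)-\chi_\alpha(w'))^2\le Cj^{9/10}q$. So (3.1) gives
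$$B_j(T\mu)=\sum_\alpha B_j(\chi_\alpha T\mu)+O(j^{-1/10})\|\mu\|_j^2.\tag{4.3}$$
Write $m_\alpha=\int_{2\Delta_\alpha}|\mu|^2\sigma^{-j}$. If $2\Delta_\alpha\subset\{\sigma>\varepsilon\}$, we only use the bound $|B_j(\chi_\alpha T\mu)|\le Cm_\alpha$.

Consider any other disc. There $\vartheta=1$, and (4.2) holds at the centre. Put $h=w-w_\alpha$ and $h'=w'-w_\alpha$. On the disc, $z_f$ differs from a holomorphic quadratic polynomial by $O(|h|/j+|h|^3)$. By Lemma 3.2(3), Cauchy's estimates and the Hermitian symmetry of $R$,
$$-\log R(w,w')=Q(w)+\overline{Q(w')}+\lambda h\bar h'+O(j^{-27/20}).\tag{4.4}$$
Here $Q$ is a holomorphic polynomial, $\lambda$ is real, and $|\lambda|\le C\sigma(w_\alpha)^{-2}$. It follows that
$$\log\frac{|R|^2}{\sigma\sigma'}=\lambda|w-w'|^2+O(j^{-27/20}).$$
Lemma 3.2(2) now shows that $\lambda\asymp\sigma(w_\alpha)^{-2}$.

Put $n=j+2$ and $\xi=\sqrt{n\lambda}\,h$. Then
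$$k=e^{in\operatorname{Im}Q(w)}\;e^{\xi\bar\xi'-|\xi|^2/2-|\xi'|^2/2}\;e^{-in\operatorname{Im}Q(w')}\,\big(1+O(j^{-1/3})\big).$$
The middle factor is the Fock kernel. Let $\Pi$ be the orthogonal projection of $L^2(\mathbb C,dA(w))$ onto the functions of the form $e^{-|\xi|^2/2}$ times an antiholomorphic function. With $u=e^{in\operatorname{Im}Q}\sigma^{-j/2}T\mu$, we get
$$B_j(\chi_\alpha T\mu)=c_\alpha\|\Pi(\chi_\alpha u)\|_{L^2}^2+O(j^{-1/3}m_\alpha),\qquad c_\alpha\asymp1.\tag{4.5}$$

Suppose finally that $2\Delta_\alpha\subset\{\sigma<\varepsilon\}$. On the discs used by $T$, the factor $\sigma^ja(\sigma)$ varies by $1+O(1/N)$. By the mean value property of $\bar\Psi$, replacing $T\mu$ by $\mu$ changes $u$ by $O(\sqrt{m_\alpha}/N)$ in $L^2(\Delta_\alpha)$. Now use (4.4) on the diagonal. It shows that $u$ is within $O(j^{-1/3}\sqrt{m_\alpha})$ of a constant multiple $v$ of $e^{-|\xi|^2/2}\,\overline{e^{-nQ}\Psi}$.

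The $\bar\partial$-estimate for the Gaussian weight gives
$$\|(1-\Pi)(\chi_\alpha v)\|^2\le\|(\partial_\xi+\bar\xi/2)(\chi_\alpha v)\|^2=\|v\,\partial_\xi\chi_\alpha\|^2\le Cj^{-1/10}m_\alpha.$$
So for these discs, (4.5) is at least $c\|\chi_\alpha\mu\|_j^2-Cj^{-1/10}m_\alpha$. They include all discs that meet $\{\sigma<(1-j^{-2/5})\varepsilon\}$. Summing over $\alpha$ in (4.3) finishes the proof. ∎

### 4.2. The iteration

**Lemma 4.4.** *Let $N$ be odd and large, and let $\varepsilon_1$ be small. Let $f\in\mathcal F$ satisfy $\|f\|_{C^4}\le H-1$ and $\|\mu_f\|_N^2\le\varepsilon_1^{10-N}$. Put $\varepsilon=(1-N^{-1/20})\varepsilon_1$. Then there is $g\in\mathcal F$ with*
$$\|g\|_{C^4}\le\|f\|_{C^4}+CN^{-2},\qquad\|\mu_g\|_{2N+1}^2\le\varepsilon^{10-(2N+1)},$$
*where the last norm uses the function $\sigma$ belonging to $g$.*

*Proof.* In this proof, $\sigma$, $R$, $B_j$ and the norms are those of $f$. Put
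$$b_0=\varepsilon_1^{10}e^{-N^{19/20}},\qquad b=\varepsilon^{10}e^{-N^{19/20}/2}.$$
Then $\varepsilon^N\|\mu_f\|_N^2\le b_0<b$.

We first check (4.2) for $N\le j\le2N+1$. Take a point with $0<\sigma\le(1+N^{-2/5})\varepsilon$, and let $\Delta$ be the disc of radius $\sigma/N$ about it. The hypothesis gives $\|\mu_f\|_{L^2(\Delta)}\le C\sigma^5e^{-cN^{19/20}}$. Since $\mu_f$ is bounded in $C^3$, comparison with its quadratic Taylor polynomial yields
$$|\mu_f|+\frac\sigma N|\nabla\mu_f|\le C\frac N\sigma\|\mu_f\|_{L^2(\Delta)}+C\Big(\frac\sigma N\Big)^3.$$
This implies (4.2).

Define
$$\mathcal A=\{\mu_f+\varphi_{\bar w}:\varphi\in C_c^\infty(\{0<\sigma<\varepsilon\})\},\qquad a_j=\varepsilon^j\inf_{\mu\in\mathcal A}\|\mu\|_j^2.$$

*Step 1: small elements of $\mathcal A$ give elements of $\mathcal F$.* Let $\mu=\mu_f+\varphi_{\bar w}\in\mathcal A$ satisfy $\varepsilon^i\|\mu\|_i^2\le b$ for some $i\ge N$. Then $\varepsilon^N\|\varphi_{\bar w}\|_N^2\le4b$.

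Integration by parts gives Carleman's inequality $\int\psi_{w\bar w}|\varphi|^2e^\psi\le\int|\varphi_{\bar w}|^2e^\psi$. With $\psi=-N\log\sigma$, it yields $\varepsilon^N\|\varphi\|_{N+2}^2\le Cb$. Thus the $L^2$ norm of $\varphi$ on any disc used by $S$ is at most $C\sigma^6e^{-N^{19/20}/4}$. The derivatives of $S\varphi$ of order at most four are bounded by $Cr^{-5}$ times this norm, and hence by $N^{-4}\sigma$.

By (4.1), the function $g=S(f+\varphi)$ belongs to $\mathcal F$ and satisfies
$$\mu_g=T\mu,\qquad\|g\|_{C^4}\le\|f\|_{C^4}+CN^{-2},\qquad|g-f|\le CN^{-4}\sigma.$$
Passing from $f$ to $g$ therefore changes $\sigma$ and $R$ by factors $1+O(N^{-4})$. Proposition 3.4, applied to $g$, gives
$$|B_j(T\mu)|\le C^j+CN^{-1}\|\mu\|_j^2\qquad(j\text{ odd},\ N\le j\le2N+1).\tag{4.6}$$

*Step 2: a recursion.* Let $j$ be odd with $N<j\le2N+1$, and assume $a_{j-2}<b$. For $\nu>0$, let $\mu$ minimize $\|\mu\|_{j-2}^2+\nu\|\mu\|_j^2$ on the closure of $\mathcal A$ in $\|\cdot\|_j$. As $\nu\to0$,
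$$\varepsilon^{j-2}\|\mu\|_{j-2}^2\le a_{j-2}+o(1)<b.$$
So (4.6) holds for $\mu$, by approximation.

By minimality and Weyl's lemma, $(\sigma^2+\nu)\sigma^{-j}\bar\mu$ is holomorphic on $\{0<\sigma<\varepsilon\}$. Also, $\mu=\mu_f$ on $\{\sigma>\varepsilon\}$. Lemma 4.3 therefore gives
$$\int_{\sigma<(1-j^{-2/5})\varepsilon}|\mu|^2\sigma^{-j}\le C^j+CN^{-1/10}\|\mu\|_j^2+C\varepsilon^{-j}b_0.$$
The integral over the rest of $U$ is at most $(1+CN^{-2/5})\varepsilon^{-2}\|\mu\|_{j-2}^2$. Since $\varepsilon$ is small, $(C\varepsilon)^j=O(b_0)$. We add the two estimates, absorb the term $CN^{-1/10}\|\mu\|_j^2$, and let $\nu\to0$. This gives
$$a_j\le(1+CN^{-1/10})a_{j-2}+Cb_0.$$

*Step 3: conclusion.* Since $a_N\le b_0$, induction gives $a_j\le CNe^{CN^{9/10}}b_0<b$ for all odd $j$ between $N$ and $2N+1$. Apply Step 1 with $i=2N+1$. The resulting $g$ satisfies $\varepsilon^{2N+1}\|\mu_g\|_{2N+1}^2\le Cb\le\varepsilon^{10}$, for the weight of $f$ or of $g$. ∎

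*Proof of Theorem 4.1.* Put $N_{k+1}=2N_k+1$, with $N_0$ odd and so large that $\sum CN_k^{-2}\le1$. Then choose $\varepsilon_0$ so small that $\|\mu_{f_0}\|_{N_0}^2\le\varepsilon_0^{10-N_0}$. Lemma 4.4 gives functions $f_k\in\mathcal F$ with
$$\|\mu_{f_k}\|_{N_k}^2\le\varepsilon_k^{10-N_k},\qquad\varepsilon_{k+1}=(1-N_k^{-1/20})\varepsilon_k.$$
The $\varepsilon_k$ have a positive limit, because $\sum N_k^{-1/20}<\infty$. Hence $\mu_{f_k}\to0$ in $L^2$ on a fixed neighbourhood of $\Gamma$ in $U$. A subsequence of $(f_k)$ converges in $C^3$, and its limit has the required properties. ∎

## 5. Collars of infinite height

**Theorem 5.1.** *Let $K$ be a smooth body. Suppose that the Taylor series of $\Phi_K$ converges, and that the resulting germ $\Phi_K(2it)/4i$ continues real analytically to $[0,\infty)$. Then $\partial K$ is analytic and has a collar of infinite height, whose area function is this continuation.*

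In order to apply Theorem 4.1, we must show that a collar is smooth up to its top level. For the next two lemmas, let $X$ be a collar of finite height $t_0$ such that $V$ and all its derivatives stay bounded as $t\to t_0$.

Write $\operatorname{Im}z=\rho e$, and let $e^\perp$ be $e$ rotated through a right angle. Since $d\rho=\operatorname{Im}(e\cdot dz)\ne0$, there are real vector fields $D,Z$ and a complex function $p$ with
$$Dz=e+pe^\perp,\qquad Zz=i(e+pe^\perp).$$
Taking imaginary parts gives $D\rho=0$, $Z\rho=1$, $De=\rho^{-1}(\operatorname{Im}p)e^\perp$ and $Ze=\rho^{-1}(\operatorname{Re}p)e^\perp$. In particular, $[Z,D]$ is a multiple of $D$. Applying it to $z$, we find
$$[Z,D]=-\frac{|p|^2}{\rho}D,\qquad Zp=iDp-\frac{\bar p+|p|^2p}{\rho}.\tag{5.1}$$

Let $d\xi$ be the length element dual to $D$ on the level curves. For any function $u$,
$$\frac d{dt}\oint_{\rho=t}u\,d\xi=\oint_{\rho=t}\Big(Zu+\frac{|p|^2}{t}u\Big)d\xi.\tag{5.2}$$
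Put $L(t)=\oint d\xi$ and $M(t)=\oint|p|^2d\xi$. The area element is $(1+|p|^2)\,d\xi\,d\rho$, so $V'=L+M$. By (5.2), $L'=M/t$. Hence
$$L=V/t,\qquad M=t(V/t)'.\tag{5.3}$$
Thus all derivatives of $M$ stay bounded as $t\to t_0$. The $\xi$-length of each level curve stays between two positive constants.

**Lemma 5.2.** *The functions $|p|^2$ on the levels $\rho=t$ are uniformly integrable with respect to $d\xi$ as $t\to t_0$.*

*Proof.* Take one component of $X$, cut it along an intermediate level, and replace the lower part by a disc. The function $v=t_0^2-\rho^2$ satisfies $-\Delta v=2|z'|^2$. Truncate it from above by a small positive constant and extend it by that constant over the disc.

The result is positive, superharmonic, and tends to zero at the end. So our simply connected surface is the unit disc $\mathbb D$, and
$$v(w)=\int\log\Big|\frac{1-w\bar w'}{w-w'}\Big|\,d\nu(w')$$
for a finite measure $\nu$ that equals $\pi^{-1}|z'|^2dA$ near $\partial\mathbb D$. Cutting off $\log|z'|^2$ and adding $C|w|^2$ gives a smooth subharmonic function $s$ on $\mathbb D$ with $e^s\asymp|z'|^2$ near $\partial\mathbb D$. Put
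$$P(\zeta)=\frac{1-|\zeta|^2}{|1-\zeta|^2},\qquad h(w)=\int P(w\bar w')\,d\nu(w').$$

*Step 1: there is $\Theta$ in the Hardy space $H^2$ with $e^s\le|\Theta|^2h$.* Let $\omega_t$ be the normalized Riemann map onto the inside of the curve $\rho=t$. By Carathéodory's kernel theorem, $\omega_t\to\mathrm{id}$ as $t\to t_0$. Let $k_t=|\nabla(v\circ\omega_t)|$ on $\partial\mathbb D$, and let $h_t$ be its Poisson integral. Green's representation gives
$$h_t(w)=\int_{\omega_t(\mathbb D)}P\big(w\,\overline{\omega_t^{-1}(w')}\big)\,d\nu(w')\longrightarrow h(w).$$

Let $\Theta_t$ be the outer function with $|\Theta_t|^2=e^{s\circ\omega_t}|\omega_t'|^2/k_t$ on $\partial\mathbb D$. By the coarea formula, $\|\Theta_t\|_{H^2}^2\le CV'(t)\le C$. Subharmonicity and Jensen's inequality give $e^{s\circ\omega_t}|\omega_t'|^2\le|\Theta_t|^2h_t$ in $\mathbb D$. A subsequential limit of the $\Theta_t$ proves the claim.

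*Step 2: $h$ is bounded.* We have $\int_{\mathbb D}P(w)w^m\bar w^n\,dA=\pi/(\max(m,n)+1)$. Hilbert's inequality therefore gives, for every $\Theta\in H^2$,
$$\sup_{|w|\le1}\int_{\mathbb D}P(w\bar w')|\Theta(w')|^2dA'\le C\|\Theta\|_{H^2}^2.$$
Approximating $\Theta$ by polynomials, we see that the part of this integral over $|w'|>r_1$ tends to zero uniformly as $r_1\to1$.

By Step 1, $h\le C_1+\mathcal Kh$, where $C_1$ depends on $r_1$ and
$$\mathcal Ku(w)=C\int_{|w'|>r_1}P(w\bar w')|\Theta(w')|^2u(w')\,dA'.$$
Choose $r_1$ so that $\mathcal K1\le1/2$ on $\overline{\mathbb D}$. For a positive harmonic function $u$, Herglotz's representation then gives $\mathcal Ku(0)\le u(0)/2$, and $\mathcal Ku$ is again positive harmonic. By Harnack's inequality, $\mathcal K^mh\to0$ pointwise. Since $h\le2C_1+\mathcal K^mh$, the function $h$ is bounded.

*Step 3: the level curves.* Put $d=1-|w|$. Near $\partial\mathbb D$, we now have $|z'|^2\le C|\Theta|^2=o(1/d)$. For $|w-w'|\ge d/2$, the Green kernel is at most $CdP(w\bar w')$. The remaining disc contributes $O(d)$ to $v$. Thus $v\le Cd$, while superharmonicity gives $v\ge cd$.

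Magnify by the factor $1/d$ around any sequence of points tending to $\partial\mathbb D$, and divide $v$ by $d$. A subsequence converges in $C^1_{\rm loc}$ to a harmonic function on a half-plane that is comparable to the height. Such a function is a multiple of the height. Hence $|\nabla\rho|\asymp1$ near $\partial\mathbb D$, and $\nabla\rho$ is asymptotically radial.

The level curves are therefore uniformly Lipschitz graphs over $\theta=\arg w$. On them,
$$d\xi=|\nabla\rho||dw|\asymp d\theta,\qquad1+|p|^2=\frac{|z'|^2}{|\nabla\rho|^2}\le C\sup_{r<1}|\Theta(re^{i\theta})|^2.$$
The last function is integrable, by the Hardy–Littlewood maximal theorem. ∎

**Lemma 5.3.** *The immersion $z$ extends smoothly to a compactification of $X$ by curves $\{\rho=t_0\}$. Along these curves it is an immersion with complex tangent lines, and $d\rho\ne0$.*

*Proof.* All norms are taken on the level $\rho=t$. Repeated use of (5.1) and (5.2), followed by integration by parts, gives
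$$M^{(2k)}=4^k\|D^kp\|_2^2+\mathcal R_k.\tag{5.4}$$
Here $\mathcal R_k$ is a sum, with bounded coefficients, of integrals of products of $m$ factors $D^ap$ or $D^a\bar p$. The total number $l$ of derivatives in each product satisfies $l\le2k-1$ and $l+m/2\le2k+1$. Indeed, each differentiation adds one derivative, or two factors, or neither. After further integrations by parts, every factor has $a\le k$.

For $k=1$, this gives $\|Dp\|_2^2\le C(1+\|p\|_6^6)$. Given $\eta>0$, Lemma 5.2 lets us divide the level into arcs $I$, of lengths bounded below, on which $\int_I|p|^2\le\eta$. Then
$$\sup_I|p|^4\le C\eta\int_I|Dp|^2+C_\eta,\qquad\text{so}\qquad\|p\|_6^6\le C\eta^2\|Dp\|_2^2+C_\eta.$$
Taking $\eta$ small bounds $p$ in $H^1$, and hence in $L^\infty$.

For $k\ge2$, the Gagliardo–Nirenberg inequality now gives $\|D^ap\|_{2k/a}\le C\|p\|_{H^k}^{a/k}$. By Hölder's inequality, $|\mathcal R_k|\le C(1+\|p\|_{H^k})^{2-1/k}$. So (5.4) bounds $p$ in every $H^k$.

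Use coordinates $(x,\rho)$ in which $Z=\partial_\rho$, and write $d\xi=J\,dx$. Then $\partial_\rho\log J=|p|^2/\rho$ and $\partial_x=JD$. By induction, $\log J$ and all its $x$-derivatives are bounded. Equations (5.1), together with the formulas for $z$ and $e$, then bound all derivatives of $z$. The remaining assertions follow from $\partial_xz=J(e+pe^\perp)$ and $\partial_\rho z=i(e+pe^\perp)$. ∎

*Proof of Theorem 5.1.* By Corollary 4.2, $\partial K$ is analytic. Let $X$ be the union of all collars continuing the small one. By Lemma 2.2 and analyticity, its area function is the given continuation.

Suppose its height $t_0$ is finite. Apply Lemma 5.3, and extend $z$ smoothly beyond $\Gamma=\{\rho=t_0\}$. The tangent directions along $\Gamma$ form a null set in $\mathbb P^1(\mathbb C)$. We can therefore choose linear coordinates $(w,f)$ on $\mathbb C^2$ such that $w$ is an immersion near $\Gamma$. This puts us in case (b) of Condition 3.1. Theorem 4.1 and Morera's theorem continue $X$ across $\Gamma$, giving a collar of greater height. This is a contradiction. ∎

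## 6. Smooth bodies

### 6.1. Main statement

**Theorem 6.1.** *Let $E$ be an ellipse and $K$ a smooth body. If $D_K$ and $D_E$ have the same Taylor series at zero, then $K$ is congruent to $E$.*

The body $K$ is not assumed to be convex or connected. The coefficients in the small-time expansion of the heat content
$$H_K(s)=\frac1{4\pi s}\iint_{K\times K}e^{-|x-y|^2/4s}\,dx\,dy=\frac1{4\pi s}\int_0^\infty e^{-r^2/4s}\,dD_K(r)$$
are non-zero multiples of the Taylor coefficients of $D_K$. This gives the following consequence.

**Corollary 6.2.** *Every ellipse is determined among smooth bodies by the asymptotic expansion of $H_K(s)$ as $s\to0$.*

We first recognize each boundary curve from the growth of $V$, and then show that there is only one.

### 6.2. Quadratic growth of the area

**Proposition 6.3.** *If $K$ has a collar of infinite height with $V(t)=O(t^2)$ as $t\to\infty$, then every component of $\partial K$ bounds an ellipse.*

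*Proof.* Identify a component of the collar with a cylinder $\{0\le\operatorname{Im}w<h_0\}/2\pi\mathbb Z$. By (5.3),
$$\int_{1<\rho<t}|\nabla\log\rho|^2\,dA\le\int_1^tL(u)u^{-2}du\le C\log t.$$
By the Dirichlet principle, the annulus $\{0<\rho<t\}$ has conformal height at least $c\log t$. In particular, $h_0=\infty$. By Grötzsch's modulus theorem, an annulus of height $h$ in the half-cylinder, bounded on one side by $\operatorname{Im}w=0$, contains $\{0<\operatorname{Im}w<h-\log4\}$. Hence $\rho\le Ce^{C\operatorname{Im}w}$.

By reflection, $z=\sum c_ne^{inw}$ with $c_{-n}=\bar c_n$. The Fourier coefficients of $\operatorname{Im}z(x+iy)$ are $ic_n\sinh ny$. So the growth bound shows that $z$ is a trigonometric polynomial, say of degree $m$.

Suppose $\operatorname{Re}c_m$ and $\operatorname{Im}c_m$ are linearly dependent. After a rotation, $z_2$ has degree $m'$ with $1\le m'<m$. For large $t$, the image of $\{\rho\le t\}$ under $z_1$ then contains
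$$\{\zeta:|\operatorname{Im}\zeta|\le t/2,\ C\le|\zeta|\le ct^{m/m'}\}.$$
This gives $V(t)\ge ct^{1+m/m'}$, a contradiction.

Thus, for large $y$, the loop $x\mapsto\operatorname{Im}z(x+iy)$ winds $\pm m$ times around the origin. For small $y>0$, it equals $yz'(x)+O(y^2)$, so it winds $\pm1$ times by the theorem of turning tangents. Since $\rho>0$ for $y>0$, the winding number is constant. Hence $m=1$. ∎

*Proof of Theorem 6.1.* The Taylor series of $\Phi_K$ and $\Phi_E$ agree. By (2.3),
$$\frac{\Phi_E(2it)}{4i}=abt\int_0^{2\pi}\sqrt\beta\,\sqrt{1+t^2\beta}\;d\theta.$$
This function is analytic on $[0,\infty)$ and is $O(t^2)$ at infinity. By Theorem 5.1 and Proposition 6.3, the components of $\partial K$ bound ellipses $E_1,\dots,E_n$. By (2.4), $\sum\Phi_{E_i}=\Phi_E$ near zero.

Let $m_E$ be the push-forward of $ab\sqrt\beta\,d\theta$ under $\beta$. By (2.3), the Taylor series of $\Phi_E$ determines all moments of this compactly supported positive measure. Hence $\sum m_{E_i}=m_E$.

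For a disc, $m_E$ is an atom at $a^{-2}$. For any other ellipse, it has a density on $[a^{-2},b^{-2}]$ that is unbounded exactly at the two endpoints. Comparing atoms and these singular points shows that every $E_i$ has the semi-axes of $E$. Comparing total masses gives $n=1$. ∎

## 7. Weaker regularity assumptions

**Theorem 7.1.** *Let $E$ be an ellipse. Let $K$ be a convex body, or a body with $C^{1,\alpha}$ boundary for some $\alpha>0$. Suppose that*
$$D_K(r)-D_E(r)=O(r^m)\quad(r\to0)\qquad\text{for every }m.\tag{7.1}$$
*Then $K$ is congruent to $E$.*

**Corollary 7.2.** *A planar convex body with the same chord length distribution as an ellipse is congruent to it.*

*Proof.* By Crofton's formulas, the first and third moments of the normalized distribution are $\pi|K|/|\partial K|$ and $3|K|^2/|\partial K|$. So the distribution determines $|K|$, $|\partial K|$ and $F_K$. By (2.2), it determines $D_K$. ∎

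Theorem 7.1 follows from Theorem 6.1 and the next two lemmas. On each boundary curve, parametrized by arc length, write $\tau(s)=\sum_\xi\hat\tau(\xi)e^{i\xi s}$.

**Lemma 7.3.** *A convex body satisfying (7.1) has $C^{1,1/2}$ boundary.*

*Proof.* We have $F_K(0+)=0$ and $F_E(r)=O(r^2)$. By (2.2) and (7.1), $K$ and $E$ have the same area and perimeter. The monotonicity of $F_K$ then gives $F_K(r)=O(r^2)$.

Put $\ell_s=|\gamma(s+r)-\gamma(s)|$. By Crofton's formula, the lines meeting the arc $\gamma([s,s+r])$ twice have measure $r-\ell_s$. Each such line has a chord of length at most $r$, and almost every line occurs for a set of $s$ of measure at most $r$. Hence $\oint(r-\ell_s)\,ds\le rF_K(r)\le Cr^3$. By Parseval's identity,
$$\sum_\xi|\hat\tau(\xi)|^2\Big(1-\frac{\sin^2(\xi r/2)}{(\xi r/2)^2}\Big)\le Cr^2.$$
Dividing by $r^2$ and letting $r\to0$ gives $\tau\in H^1\subset C^{1/2}$. ∎

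**Lemma 7.4.** *A body with $C^{1,\alpha}$ boundary satisfying (7.1) is smooth.*

*Proof.* Choose a smooth non-decreasing function $\chi$ on $[0,\infty)$ that vanishes on $[0,\frac12]$, has $\chi'\ge1$ on $[1,2]$, and is constant on $[4,\infty)$. Define an even function $\psi$ by
$$\hat\psi(\xi)=\chi(|\xi|)/|\xi|+\chi'(|\xi|).$$
Then $\psi$ is a multiple of $\log|u|$ plus a smooth even function. It decreases rapidly at infinity with all its derivatives, and all its moments vanish. In particular, $\Delta\psi(|\cdot|)$ is a multiple of the Dirac mass plus a radial Schwartz function.

Put $I_K(N)=N\int\psi(Nr)\,d\Phi_K(r)$. Condition (7.1) implies $|K|=|E|$. So (2.1) and (7.1) show that $I_K-I_E$ decreases rapidly in $N$. The same holds for $I_E$, because $\Phi_E'$ is even and analytic near zero. Thus $I_K$ decreases rapidly.

We now expand $I_K$. Up to rapidly decreasing errors, only pairs $\gamma(s),\gamma(s+h)$ on the same boundary curve with $|h|\le N^{-1/2}$ contribute. For these pairs,
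$$\tau(s)\cdot\tau(s+h)=1-e_0,\qquad|\gamma(s+h)-\gamma(s)|^2=h^2(1-e_1),$$
where
$$e_0=\tfrac12|\tau(s+h)-\tau(s)|^2,\qquad e_1=\tfrac12\int_0^1\!\!\int_0^1|\tau(s+ah)-\tau(s+bh)|^2da\,db.$$
Both are $O(|h|^{2\alpha})$. Fix $m\ge2$, and replace $\psi(Nh\sqrt{1-e_1})$ by its Taylor polynomial $\sum_{k<m}\psi_k(Nh)e_1^k$. This causes an error $O(N^{-2\alpha m})$, and we may then integrate over all $h\in\mathbb R$. Each $\psi_k$ is obtained from $\psi$ by applying a polynomial in $u\partial_u$, so $\hat\psi_k$ vanishes on $[-\frac12,\frac12]$.

The constant term integrates to zero. Since $\psi_1=-u\psi'/2$, the quadratic terms $-\psi e_0+\psi_1e_1$ have Fourier multiplier
$$\hat\psi(x)-x^{-2}\int_0^xy\,\hat\psi(y)\,dy=\chi'(x),\qquad x=|\xi|/N.$$
Their contribution is therefore at least $c\sum_{N\le|\xi|<2N}|\hat\tau(\xi)|^2$.

Every other term is an average of integrals of $N\psi_k(Nh)$ against products of between $4$ and $2m$ differences of $\tau$. Use a smooth Fourier cutoff to write $\tau=\tau^\flat+\tau^\sharp$, with spectra in $|\xi|\le2c_0N$ and $|\xi|\ge c_0N$, where $c_0=1/(100m)$.

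If at most one factor involves $\tau^\sharp$, the integral over $s$ is a trigonometric polynomial in $h$ with frequencies below $N/2$. Such a term vanishes. Otherwise, we estimate two factors involving $\tau^\sharp$ in $L^2$ and the others by their Hölder norms. This bounds the term by $CN^{-2\alpha}\|\tau^\sharp\|_2^2$.

Let $Q(N)=\sum_{|\xi|\ge N}|\hat\tau(\xi)|^2$, summed over the boundary curves. Adding these estimates for $N,2N,4N,\dots$ gives
$$Q(N)\le CN^{-2\alpha}Q(c_0N)+CN^{-2\alpha m}.$$
After $m$ iterations, $Q(N)=O(N^{-2\alpha m})$. Since $m$ is arbitrary, $\tau$ is smooth. ∎

This completes the proof of Theorem 7.1.

## References

[AB] G. Averkov and G. Bianchi, *Confirmation of Matheron's conjecture on the covariogram of a planar convex body*, J. Eur. Math. Soc. **11** (2009), 1187–1202.

[BBS] R. Berman, B. Berndtsson and J. Sjöstrand, *A direct approach to Bergman kernel asymptotics for positive line bundles*, Ark. Mat. **46** (2008), 197–217.

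[Dyn] E. M. Dyn'kin, *The pseudoanalytic extension*, J. Anal. Math. **60** (1993), 45–70.

[HZ] H. Hezari and S. Zelditch, *One can hear the shape of ellipses of small eccentricity*, Ann. of Math. **196** (2022), 1083–1134.

[MC] C. L. Mallows and J. M. C. Clark, *Linear-intercept distributions do not characterize plane sets*, J. Appl. Probab. **7** (1970), 240–244.

[MN] F. Mémoli and T. Needham, *Distance distributions and inverse problems for metric measure spaces*, arXiv:1810.09646.

[OH1] J. O'Hara, *Characterization of balls by generalized Riesz energy*, arXiv:1707.02405.

[OH2] J. O'Hara, *Identification of generic polygonal domains by integral-geometric invariants*, arXiv:2608.02288.

[OS] J. O'Hara and G. Solanes, *Regularized Riesz energies of submanifolds*, arXiv:1512.07935.

[San] L. A. Santaló, *Integral Geometry and Geometric Probability*, Addison-Wesley, 1976.

[Wak] P. Waksman, *Plane polygons and a conjecture of Blaschke's*, Adv. Appl. Probab. **17** (1985), 774–793.
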